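\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{{\mathbb{S}^n}}
\newcommand{\SN}{{\mathbb{S}^{2n+1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The two-ball inequality on the sphere]{A short proof of the two-ball inequality for Neumann eigenvalues on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucur, Martinet and Nahon proved that, among subsets of $\Sn$ of given volume, two equal disjoint geodesic balls maximize the harmonic mean of the Neumann eigenvalues of order $2$ to $n$. We give a short, self-contained proof. The test functions are obtained from one explicit map on $\SN$, by pairing off the preimages of a regular value. The estimate is a single scalar mass transplantation, with weights chosen to make the integrand constant on the boundary of the ball. The same argument gives, in a slightly stronger form, the recent inequality of Chen and Yang for the eigenvalues of order $2$ to $n+1$.
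\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a nonempty open Lipschitz subset of the unit sphere $\Sn\subset\R^{n+1}$, $n\ge2$. We list its Neumann eigenvalues, with multiplicity, as
\[0=\mu_0(\Om)\le\mu_1(\Om)\le\mu_2(\Om)\le\dots,\]
and fix a corresponding orthonormal basis $u_0,u_1,\dots$ of $L^2(\Om)$ with $u_0$ constant. All we need to know about them is that
\begin{equation}\label{rayleigh}
\int_\Om|\nabla\varphi|^2\ge\mu_i(\Om)\int_\Om\varphi^2
\quad\text{if $\varphi\in H^1(\Om)$ is orthogonal in $L^2(\Om)$ to $u_0,\dots,u_{i-1}$.}
\end{equation}
We write $B^m$ for a geodesic ball of volume $m$, and set $1/0=+\infty$. Our purpose is to simplify the proof of the sharp bound of Bucur, Martinet and Nahon \cite{BMN}, which compares $\Om$ with two balls of volume $|\Om|/2$.

We first describe the background. Szeg\H{o} \cite{Sz54} and Weinberger \cite{We56} showed that the ball maximizes $\mu_1$ in the Euclidean space, and Ashbaugh and Benguria \cite{AB95} did the same for domains in a hemisphere. For $\mu_2$ the optimal shape is a pair of equal balls. This is due to Girouard, Nadirashvili and Polterovich \cite{GNP09} for simply connected planar domains, to Bucur and Henrot \cite{BH19} in $\R^n$, and to Freitas and Laugesen \cite{FL22} in the hyperbolic space. These proofs fold the test functions across a hypersurface, an idea going back to Nadirashvili \cite{Na02}. On the sphere, the folded measure may have several centers of mass. This is overcome in \cite{BMN} by an equivariant count of zeroes modulo $4$, a homotopy to a model configuration, and a determination of the zeroes of the model.

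Sharp bounds for sums of $n-1$ reciprocal eigenvalues were found by Xia and Wang \cite{XW23} and, in a hemisphere, by Benguria, Brandolini and Chiacchio \cite{BBC20}, whose computations are used in \cite{BMN}. In 2026, He, Li and Tang \cite{HLT26} reached $n$ terms in $\R^n$ by comparing mass and stiffness matrices; see \cite{YZ26} for the other space forms. Chen and Yang \cite{CY26} carried this method over to the two-ball problem. On the sphere, their proof takes its test functions from the topological theorem of \cite{BMN}.

The result we reprove is the following.

\begin{theorem}[{\cite[Theorem 1]{BMN}}]\label{main}
For every nonempty open Lipschitz set $\Om\subset\Sn$,
\[\sum_{i=2}^{n}\frac1{\mu_i(\Om)}\ge\frac{n-1}{\mu_1(B^{|\Om|/2})},\]
with equality if $\Om$ consists of two disjoint geodesic balls of the same volume.
\end{theorem}

In particular $\mu_2(\Om)\le\mu_1(B^{|\Om|/2})$. We deduce Theorem \ref{main} from a stronger inequality, which turns out to be easier to prove.

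\begin{theorem}\label{strong}
Let $\Om$ be as above, let $r\in(0,\pi/2]$ be the radius of $B^{|\Om|/2}$, and put $\lambda=\mu_1(B^{|\Om|/2})$ and $\kappa=1/\sin^2r$. Then
\[\sum_{i=2}^{n+1}\frac{\lambda-\mu_i(\Om)}{\mu_i(\Om)+\kappa}\ge0 .\]
\end{theorem}

The test functions are those of \cite{BMN}, and the simplification is twofold. First, we write the orthogonality conditions in a form that does not change when the two centers are exchanged. Their solvability then reduces to the classical remark that an even map has even degree. No model configuration, index computation or equivariant transversality is needed. Reflection symmetry was used to control a degree by Petrides \cite{Pe14}, and the idea of finding the center and the fold together, through a self-map of an odd-dimensional sphere, appears in Karpukhin and Stern \cite[Lemma 4.2]{KS24}; see also \cite{Ki24,Vi26}. We do not use their degree lemmas.

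Second, we add the Rayleigh inequalities with the weights $1/(\mu_i(\Om)+\kappa)$, after which Weinberger's mass transplantation applies to one scalar function. This step is a scalar version of the argument of \cite{HLT26,CY26}, and the sign conditions behind it are theirs. The weights replace the matrix comparisons, the trace principle and the matrix Jensen inequality.

Section \ref{sec:top} produces the center and the fold. Theorem \ref{strong} is proved in Section \ref{sec:strong} and Theorem \ref{main} in Section \ref{sec:main}. Section \ref{sec:rem} treats the equality case and densities, and the appendix verifies the classical facts we use about the eigenfunctions of a ball.

\section{Topological results}\label{sec:top}

\noindent{\bf Notations.} For $a\in\Sn$, let $a^\pm=\{v\in\Sn:\pm\,a\cdot v>0\}$ and
\[F_a(v)=v+\big(|a\cdot v|-a\cdot v\big)a .\]
The fold $F_a$ is the identity on $a^+$ and reflects $a^-$ onto $a^+$. For $z\in\Sn$, we denote by $z^\perp$ the hyperplane of $\R^{n+1}$ orthogonal to $z$. Points of $\SN$ are written $x=(y,p)$, with $y,p\in\R^{n+1}$ and $|y|^2+|p|^2=1$.

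\medskip
\noindent{\bf Even maps.} We use Sard's theorem and the homotopy invariance of the degree modulo~$2$, in this form: if a smooth self-map of a sphere is smoothly homotopic to the identity, then each regular value has an odd number of preimages \cite[\S4]{Mi97}.

\begin{lemma}\label{parity}
Let $\Phi:\SN\to\R^{2n+2}$ be continuous, with $\Phi(y,-p)=\Phi(y,p)$. Then $\Phi(x)=-sx$ for some $x\in\SN$ and $s\ge0$.
\end{lemma}

\begin{proof}
Otherwise $(1-t)\Phi(x)+tx\neq0$ for all $(t,x)\in[0,1]\times\SN$. This persists under small uniform perturbations of $\Phi$. Replacing $\Phi$ by the even part in $p$ of a smooth approximation, we may therefore assume that $\Phi$ is smooth. Then $\Phi/|\Phi|$ is smoothly homotopic to the identity, so a regular value has an odd number of preimages. But every point $(y,0)$ is critical, since the derivatives in the $p$ directions vanish there by evenness. Hence these preimages come in pairs $(y,\pm p)$ with $p\ne0$, a contradiction.
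\end{proof}

\noindent{\bf Choice of the center and of the fold.} The next statement takes the place of the topological theorem of \cite[Section 2]{BMN}.

\begin{theorem}\label{fold}
Let $g:\R\to(0,\infty)$ be continuous, and let $\rho,\sigma\in L^1(\Sn)$ with $\rho\ge0$ and $\int\rho>0$. There are $a,z\in\Sn$ with $a\cdot z>0$ such that, for every $\xi\in z^\perp$,
\[\int_\Sn\rho(v)\,g(z\cdot F_av)\,(\xi\cdot F_av)\,dv=\int_\Sn\sigma(v)\,g(z\cdot F_av)\,(\xi\cdot F_av)\,dv=0 .\]
\end{theorem}

The two centers, namely $z$ and its mirror image, will be $y+p$ and $y-p$. The field $T$ below is, up to a factor, the folded field projected along $z$ onto the mirror.

\begin{proof}
For $(y,p)\in\SN$ and $v\in\Sn$, set
\[h(v)=g\big(y\cdot v+|p\cdot v|\big),\qquad
T(v)=h(v)\Big(|p\cdot v|\,y+(p\cdot v)\,p-|p|^2v\Big).\]
Both are even in $p$, and
\begin{equation}\label{pT}
p\cdot T(v)=h(v)\,|p\cdot v|\,(p\cdot y).
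\end{equation}
Define
\[A(y,p)=\frac{\int_\Sn\rho\,T\,dv}{\int_\Sn\rho\,h\,|p\cdot v|\,dv}\quad(p\neq0),\qquad W(y,p)=\int_\Sn\sigma\,T\,dv .\]
The function $h$ lies between two positive constants independent of $(y,p)$, and $p\mapsto\int\rho\,|p\cdot v|\,dv$ is a norm on $\R^{n+1}$. So the denominator is at least a positive constant times $|p|$, and $A(y,p)=y+O(|p|)$ uniformly. Thus $A$ extends continuously to $\SN$, with $A(y,0)=y$.

Lemma \ref{parity}, applied to $\Phi=(A,W)$, gives $(y,p)\in\SN$ and $s\ge0$ with
\[A(y,p)=-sy,\qquad W(y,p)=-sp .\]
Here $p\neq0$, because $A(y,0)=y$. By \eqref{pT} we have $p\cdot A=p\cdot y$, so the first equation gives $p\cdot y=0$. By \eqref{pT} again, $p\cdot W=0$, so the second gives $s=0$. Therefore $\int\rho\,T=\int\sigma\,T=0$.

Take $z=y+p$ and $a=p/|p|$. As $p\cdot y=0$, we have $|z|=1$ and $a\cdot z=|p|>0$. From $|p|^2F_av=|p|^2v+(|p\cdot v|-p\cdot v)p$ we get
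\[z\cdot F_av=y\cdot v+|p\cdot v|,\qquad T(v)=g(z\cdot F_av)\Big(|p\cdot v|\,z-|p|^2F_av\Big).\]
Hence $\xi\cdot T(v)=-|p|^2g(z\cdot F_av)\,(\xi\cdot F_av)$ for $\xi\in z^\perp$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{strong}}\label{sec:strong}

We write $\mu_i=\mu_i(\Om)$. The following facts are classical (see \cite{AB95}) and are proved in the appendix.

\begin{lemma}\label{ball}
Let $(\theta,\omega)\in(0,r)\times\mathbb S^{n-1}$ be polar coordinates on a geodesic ball of radius $r\le\pi/2$. There is $J\in\mathcal C^1([0,r])$ such that the functions $J(\theta)\,\xi\cdot\omega$, $\xi\in\R^n\setminus\{0\}$, are Neumann eigenfunctions for the first nonzero eigenvalue $\lambda$, and
\[J(0)=0,\qquad J(r)=1,\qquad J'>0\text{ on }[0,r),\qquad \frac{J(\theta)}{\sin\theta}\text{ is nonincreasing on }(0,r].\]
\end{lemma}

\noindent{\bf The test functions.} Extend $J$ by $1$ on $[r,\pi/2]$. Define a positive continuous function $g$ by $g(\pm\cos\theta)=J(\theta)/\sin\theta$ for $0<\theta\le\pi/2$, and $g(t)=J'(0)$ for $|t|\ge1$. Let $a,z$ be given by Theorem \ref{fold} for $\rho=1_\Om$ and $\sigma=u_11_\Om$. Write $F=F_a$, and let $B$ be the ball of center $z$ and radius $r$.

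For $v\ne\pm z$, let $\theta\in(0,\pi/2]$ be the distance from $v$ to $\{z,-z\}$, and define the unit vector $\omega\in z^\perp$ by $v=(z\cdot v)z+(\sin\theta)\,\omega$. For $\xi\in z^\perp$, the function
\[\psi_\xi(v)=g(z\cdot v)\,(\xi\cdot v)=J(\theta)\,\xi\cdot\omega\]
is odd and Lipschitz on $\Sn$, and $\psi_\xi\circ F$ is orthogonal to $u_0$ and $u_1$ in $L^2(\Om)$.

As in \cite{XW23,BMN}, we choose an orthonormal basis $\xi_2,\dots,\xi_{n+1}$ of $z^\perp$ such that $\psi_{\xi_i}\circ F$ is also orthogonal to $u_2,\dots,u_{i-1}$. This is done by descending induction: once $\xi_{n+1},\dots,\xi_{i+1}$ are chosen, $\xi_i$ has to satisfy $i-2$ homogeneous linear equations in a space of dimension $i-1$. Put $\psi_i=\psi_{\xi_i}$ and
\[f=\sum_{i=2}^{n+1}\frac{|\nabla\psi_i|^2-\mu_i\psi_i^2}{\mu_i+\kappa}.\]
Since $F$ is an isometry on each of $a^\pm$, we have $|\nabla(\psi_i\circ F)|=|\nabla\psi_i|\circ F$ almost everywhere. So \eqref{rayleigh} gives $\int_\Om f\circ F\ge0$.

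\medskip
\noindent{\bf Mass transplantation.} With $\omega_i=\xi_i\cdot\omega$, we have $\sum_i\omega_i^2=1$ and
\[\psi_i^2=J^2\omega_i^2,\qquad|\nabla\psi_i|^2=(J')^2\omega_i^2+\frac{J^2}{\sin^2\theta}\,(1-\omega_i^2).\]
The weights were chosen so that the number
\[c=\sum_{i=2}^{n+1}\frac{\kappa(1-\omega_i^2)-\mu_i\omega_i^2}{\mu_i+\kappa}=\sum_{i=2}^{n+1}\frac{\kappa}{\mu_i+\kappa}-1\]
does not depend on $\omega$. Subtracting,
\begin{equation}\label{signs}
f-c=\sum_{i=2}^{n+1}\frac1{\mu_i+\kappa}\left[(J')^2\omega_i^2+\mu_i(1-J^2)\,\omega_i^2+\Big(\frac{J^2}{\sin^2\theta}-\kappa\Big)(1-\omega_i^2)\right].
\end{equation}
For $\theta<r$, the three terms in the bracket are nonnegative by Lemma \ref{ball}. For $\theta>r$, the first two vanish and the third is nonpositive. Hence the positive part $k=(f-c)^+$ equals $f-c$ on $B\cup(-B)$ and vanishes almost everywhere outside. Moreover $k(-v)=k(v)$, so that
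\[\int_\Sn k\circ F=2\int_{a^+}k=\int_\Sn k=2\int_B(f-c).\]
Since $|\Om|=2|B|$, we obtain
\begin{equation}\label{chain}
0\le\int_\Om f\circ F\le c\,|\Om|+\int_\Sn k\circ F=2\int_Bf .
\end{equation}
Finally, $\int_B|\nabla\psi_i|^2=\lambda\int_B\psi_i^2$ and $\int_B\psi_i^2=\frac1n\int_BJ^2$ for each $i$. Thus
\[0\le\int_Bf=\Big(\frac1n\int_BJ^2\Big)\sum_{i=2}^{n+1}\frac{\lambda-\mu_i}{\mu_i+\kappa},\]
which proves Theorem \ref{strong}.\qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

We may assume $\mu_2>0$. The function $\mu\mapsto\mu/(\mu+\kappa)$ is increasing, so for every $\mu>0$, on either side of $\lambda$,
\[\frac{\lambda-\mu}{\mu+\kappa}=\frac{\mu}{\mu+\kappa}\Big(\frac\lambda\mu-1\Big)\le\frac{\lambda}{\lambda+\kappa}\Big(\frac\lambda\mu-1\Big).\]
Summing over $\mu=\mu_2,\dots,\mu_{n+1}$ and using Theorem \ref{strong}, we find the inequality conjectured in \cite{BMN} and first proved in \cite{CY26}:
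\[\frac1n\sum_{i=2}^{n+1}\frac1{\mu_i}\ge\frac1\lambda .\]
Removing the smallest term $1/\mu_{n+1}$ does not decrease the average, so $\frac1{n-1}\sum_{i=2}^n\frac1{\mu_i}\ge\frac1\lambda$. For two disjoint balls of radius $r$ we have $\mu_0=\mu_1=0$ and $\mu_2=\dots=\mu_{2n+1}=\lambda$, so equality holds.\qed

\section{Further remarks}\label{sec:rem}

\noindent{\bf The equality case.} The proof also recovers the fact (see \cite{CY26}) that for $|\Om|<|\Sn|$ there is no other extremal set. Suppose that equality holds in Theorem \ref{main}. By Section \ref{sec:main}, it then holds in Theorem \ref{strong}, and hence throughout \eqref{chain}. Formula \eqref{signs} shows that $f>c$ for $0<\theta<r$ and $f<c$ for $\theta>r$. So $\Om=F^{-1}(B\cup(-B))$ up to a null set.

Take $\xi=a-(a\cdot z)z$. Since $\psi_\xi$ is odd and $\int_B\psi_\xi=0$,
\[0=\int_\Om\psi_\xi\circ F=2\int_{B\cap a^+}\psi_\xi-2\int_{B\cap a^-}\psi_\xi=-4\int_{B\cap a^-}\psi_\xi .\]
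On $B\cap a^-$ we have $\xi\cdot v=a\cdot v-(a\cdot z)(z\cdot v)<0$, so this open set must be empty. Therefore $B\subset a^+$, and $\Om$ agrees almost everywhere with the disjoint union of $B$ and its mirror image. Both sets are the interior of their closure, so they coincide.

\medskip
\noindent{\bf Densities.} As in \cite{BMN}, let $\rho:\Om\to[0,1]$ be measurable with positive essential infimum, and define the eigenvalues through the quotient $\int_\Om\rho|\nabla u|^2/\int_\Om\rho u^2$. The inequalities of Theorems \ref{main} and \ref{strong} remain true with $\int_\Om\rho$ in place of $|\Om|$. Indeed, one extends $\rho$ by $0$, applies Theorem \ref{fold} to $\rho$ and $\sigma=\rho u_1$, and uses $\rho\cdot(f\circ F-c)\le k\circ F$ in \eqref{chain}.

\section{Appendix: proof of Lemma \ref{ball}}

Separate variables according to the degree $\ell$ of the spherical harmonic in $\omega$. For $\ell\ge1$, the lowest Neumann eigenvalue of degree $\ell$ increases with $\ell$. Let $\lambda$ be the one for $\ell=1$. Its profile $J$ is a ground state, so we may take it positive on $(0,r]$ with $J(r)=1$. It solves
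\begin{equation}\label{ode}
\big(\sin^{n-1}\theta\;J'\big)'=\sin^{n-1}\theta\,\Big(\frac{n-1}{\sin^2\theta}-\lambda\Big)J,\qquad J'(r)=0 .
\end{equation}
The exponents at the regular singular point $0$ are $1$ and $1-n$, so $J$ is smooth up to $0$, with $J(0)=0$ and $J'(0)>0$.

If $w(\theta)$ is a nonconstant radial Neumann eigenfunction with eigenvalue $\mu$, then $w'$ solves the differential equation in \eqref{ode} with $\mu$ in place of $\lambda$, and vanishes at $0$ and $r$. Thus $w'(\theta)\,\xi\cdot\omega$ has degree $1$ and Rayleigh quotient $\mu$, whence $\mu\ge\lambda$. So $\lambda$ is the first nonzero eigenvalue of the ball.

The function $\sin^{n-1}\theta\,J'$ vanishes at $0$ and $r$. By \eqref{ode}, its derivative has the sign of the strictly decreasing function $(n-1)/\sin^2\theta-\lambda$. Hence $J'>0$ on $(0,r)$.

Lastly, let $Q=\sin^{n+1}\theta\,(J/\sin\theta)'=\sin^{n-1}\theta\,(J'\sin\theta-J\cos\theta)$. Equation \eqref{ode} gives $Q'=(n-\lambda)J\sin^n\theta$, so $Q$ is monotone. As $Q(0)=0$ and $Q(r)=-\sin^{n-1}r\,\cos r\le0$, we conclude that $Q\le0$ on $[0,r]$.\qed

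\end{document}
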